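\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\K{{\mathcal K}_n}
\def\Pn{{\mathfrak P}_n}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\Fix{\operatorname{Fix}}
\def\ind{\operatorname{ind}}
\def\Gr{\operatorname{Gr}}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\title{Finite families of affine invariant points.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyer, Sch\"utt and Werner proved that there is no finite basis of affine invariant points. We show that there is none even if the coefficients may depend on the body: any $k$ affine invariant points coincide on some polytope in $\R^n$ that has no affine symmetry. For even $n$ and $k\ge n$, the number of vertices needed is exactly $k+n+1$. For every $n\ge2$ it lies between $k+n+1$ and $(1+3/\sqrt n)k+4n$. We also determine, for every convex body, the largest dimension that finitely many affine invariant points can span on all nearby bodies without symmetry. It is governed by the groups of symmetries of prime power order.
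\end{abstract}

\section{Introduction.}

The centroid, the Santal\'o point and the centers of the John and L\"owner ellipsoids stay in place under every affine symmetry of a convex body. If they span a large affine subspace, the body must therefore have few symmetries. Gr\"unbaum \cite{Gr} began the systematic study of such points and asked how much of the symmetry of a body they detect. This paper is about how much finitely many of them detect.

Throughout, $n\ge2$ and $\K$ is the space of convex bodies in $\R^n$ with the Hausdorff metric $d_H$. An \emph{affine invariant point} is a continuous map $p:\K\to\R^n$ with $p(TK)=Tp(K)$ for all invertible affine maps $T$. We write $\Pn$ for the set of these maps and $\Pn(K)=\{p(K):p\in\Pn\}$. Let $G(K)$ be the group of affine maps $T$ with $TK=K$, and let $\Fix(G)$ be the set of points fixed by a group $G$. We call $K$ \emph{asymmetric} if $G(K)$ is trivial.

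Answering a question of Gr\"unbaum, Meyer, Sch\"utt and Werner \cite{MSW} showed that the affine space $\Pn$ has no finite basis. They also showed that $\Pn(K)=\R^n$ on an open dense subset of $\K$, and they proved Gr\"unbaum's conjecture
\begin{equation}\label{conj}
\Pn(K)=\Fix(G(K))
\end{equation}
when $\dim\Pn(K)=n-1$. Mordhorst \cite{Mo} proved (\ref{conj}) for all $K$, building on work of Kuchment \cite{Ku}, and deduced again that $\Pn$ is infinite dimensional. Other proofs and extensions are in \cite{Iu,Jo1,Jo2}.

These results leave room for a finite basis of a weaker kind. Call $p_1,\dots,p_k\in\Pn$ a \emph{pointwise basis} if $p_1(K),\dots,p_k(K)$ affinely span $\Pn(K)$ for every $K$. The coefficients that express a given $p$ may then depend on $K$ in any way. By (\ref{conj}), a pointwise basis would compute the fixed space of every convex body. Similar questions for centers of plane polygons were raised in \cite{FP}, and were treated in \cite{PM} with centers that need not be continuous. Our first result says that every finite family fails to be a pointwise basis, and fails as badly as possible.

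\begin{theorem}\label{coincide}
For all $p_1,\dots,p_k\in\Pn$ there is an asymmetric polytope $L$ such that
$$p_1(L)=\dots=p_k(L).$$
\end{theorem}

Since $\Pn(L)=\R^n$, this contains the theorem that $\Pn$ is infinite dimensional. On the other hand, countably many points do span $\Pn(K)$ for every $K$; see the remark after Lemma \ref{extend}.

Next we ask how complicated $L$ has to be. Let $v(n,k)$ be the least $m$ such that any $k$ affine invariant points coincide on some asymmetric polytope in $\R^n$ with at most $m$ vertices. Put
$$
\theta_n=\min\left\{\frac{2^r}{n}\left\lceil\frac{n}{2^r-1}\right\rceil:\ r\in\mathbb N,\ 2\le 2^r\le 2n\right\}.
$$

\begin{theorem}\label{vertices}
(i) For all $n\ge2$ and $k\ge1$,
$$k+n+1\le v(n,k)\le\theta_nk+4n,\qquad\text{and}\qquad \theta_n\le\min\left\{2,\,1+\frac3{\sqrt n}\right\}.$$
(ii) Let $n$ be even and suppose that $[n+2,\,k+n+1]$ contains a prime, as it does whenever $k\ge n$. Then
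$$v(n,k)=k+n+1.$$
\end{theorem}

For instance, in the plane the four classical points above coincide on an asymmetric polygon with at most seven vertices. So do any other four, and seven cannot be replaced by six. We do not determine $v(n,k)$ exactly for odd $n$, nor for the finitely many $k$ that (ii) omits in each even dimension.

Our third result solves the local problem for every convex body. Let
$$
d(K)=\min\{\dim\Fix(P):\ P\subseteq G(K)\text{ is a finite subgroup of prime power order}\},
$$
where the trivial group is allowed.

\begin{theorem}\label{local}
Let $K\in\K$.

(i) Let $P\subseteq G(K)$ be a subgroup of prime power order, let $p_1,\dots,p_k\in\Pn$ and let $\eps>0$. Then there is an asymmetric polytope $L$ with $d_H(K,L)<\eps$ and $p_1(L),\dots,p_k(L)\in\Fix(P)$.

(ii) There are finitely many affine invariant points whose values span an affine subspace of dimension at least $d(K)$ at every asymmetric body in some neighborhood of $K$.
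\end{theorem}

Thus $d(K)$ is exactly the dimension that a finite family can guarantee near $K$. For example, Theorem \ref{coincide} holds with $L$ arbitrarily close to any centrally symmetric body. It holds with $L$ arbitrarily close to a simplex, for all finite families, if and only if $n+1$ is a prime power (Corollary \ref{simplex}).

In \cite{MSW,Mo} affine invariant points are constructed to suit given bodies. Here the points are given and the body has to be found, which calls for theorems of Borsuk--Ulam type.

\section{Affine invariant points and symmetries: tools.}

All maps between topological spaces are continuous. Let $X\subset\K$ be the set of bodies whose John ellipsoid is $B_2^n$. It is compact, and $O(n)$ acts on it by isometries. Every body has an affine image in $X$, and an affine map that takes one member of $X$ to another is orthogonal. So $X/O(n)$ is the space of affine classes of bodies, and the class of $K$ depends continuously on $K$. The center $j$ of the John ellipsoid is an affine invariant point that vanishes on $X$. We write $X_m$ for the closed set of polytopes in $X$ with at most $m$ vertices, and $X^*$ for the set of asymmetric bodies in $X$.

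We use the slice theorem \cite[Chapter II, Sections 4 and 5]{Br}. Let a compact Lie group $G$ act on a metrizable space, and let $y$ be a point with stabilizer $H$. Then there are an invariant open neighborhood $U$ of $y$ and an equivariant retraction $\pi:U\to Gy$. The \emph{slice} $S=\pi^{-1}(y)$ satisfies $U\cong G\times_HS$. In particular, stabilizers of points of $S$ lie in $H$, and an $H$-equivariant map from $S$ to a $G$-space extends to a $G$-equivariant map on $U$. If the action is free, the orbit map is a principal bundle. It also follows that $X^*$ is open in $X$.

The first lemma is a variant of the construction of Kuchment and Mordhorst.

\begin{lemma}\label{extend}
Let $\emptyset\ne Y_2\subseteq Y_1\subseteq X$ be closed $O(n)$-invariant sets and let $f:Y_1\setminus Y_2\to\R^n$ be equivariant. Then there is $p\in\Pn$ such that $p(K)$ is a positive multiple of $f(K)$ for every $K\in Y_1\setminus Y_2$.
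\end{lemma}

\pf The map $\operatorname{dist}(\cdot,Y_2)f/(1+\|f\|)$, extended by $0$ on $Y_2$, is continuous and equivariant on $Y_1$. Extend it to $X$ by Tietze's theorem and average over $O(n)$. This gives an equivariant extension $p:X\to\R^n$. The formula $p(TK)=Tp(K)$, $K\in X$, then defines an affine invariant point \cite[Section 3]{Mo}. $\square$

\vskip 2mm
\noindent{\bf Remark.} Restriction to $X$ embeds $\Pn$ in the separable space $C(X,\R^n)$. The values at $K$ of a dense sequence in $\Pn$ are dense in $\Pn(K)$, so they span it for every $K$.

\vskip 2mm
The second lemma lets us add vertices to a polytope without creating new symmetries.

\begin{lemma}\label{add}
Let $Q\in\K$ be a polytope, $\Gamma=G(Q)$ and $\eps>0$. There are a point $x\in Q$, an open convex set $B\ni x$ and points $y_1,y_2,\ldots\in B\setminus Q$ with the following properties.

(i) If $A\subset\Gamma B$ is finite and $L=\conv(Q\cup A)$, then $d_H(L,Q)<\eps$ and $G(L)\subseteq\Gamma$.

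(ii) The points $\gamma y_i$, $(\gamma,i)\in\Gamma\times\mathbb N$, are pairwise distinct, and they are all extreme points of one convex body $R\supseteq Q$.
\end{lemma}

\pf Choose the origin and the scalar product so that the finite group $\Gamma$ is orthogonal. Let $x\in\partial Q$ be a point that is not a vertex, and let $B$ be the open ball of radius $2\delta$ about $x$.

(i) The set $\Gamma x$ contains no vertex of $Q$. Hence, for small $\delta$, every vertex of $Q$ is a vertex of $L$, and the other vertices of $L$ are at distance at least $c$ from them, with $c>0$ independent of $\delta$ and $A$. Suppose that (i) fails for a sequence of values $\delta\to0$. Then there are such polytopes $L_i\to Q$ and maps $T_i\in G(L_i)\setminus\Gamma$. The $T_i$ are bounded, since the $L_i$ are bounded and eventually contain a fixed ball. So we may assume that $T_i\to\gamma\in\Gamma$. If $a$ is a vertex of $Q$, then $T_ia$ is a vertex of $L_i$ that tends to the vertex $\gamma a$ of $Q$. Thus $T_ia=\gamma a$ for large $i$. This gives $T_i=\gamma$, a contradiction.

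(ii) Let $R$ be the convex hull of $Q$ and of the closed balls of radius $\delta$ about the points of $\Gamma x$. For all unit vectors $u$ near an outer normal of $Q$ at $x$, the maximum of $\langle\cdot,u\rangle$ on $R$ exceeds its maximum on $Q$. For generic such $u$, the maximum on $\Gamma x$ is attained at a single point, which we may take to be $x$ after applying an element of $\Gamma$. Hence $x+\delta u$ is an exposed point of $R$ outside $Q$ for a nonempty open set of unit vectors $u$. An open piece of a sphere is not covered by finitely many proper subspaces. So we can choose in it points $y_i$ with trivial stabilizers and distinct orbits. $\square$

\section{Polytopes on which affine invariant points coincide.}

\subsection{Proof of Theorem \ref{coincide}: an upper bound in every dimension.}

Theorem \ref{coincide} follows from the next proposition. For $r=1$ its proof reduces to the Borsuk--Ulam theorem. For larger $r$ we use the familiar cohomological version for products of spheres; compare \cite{FH}.

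\begin{proposition}\label{upper}
We have $v(n,k)\le\theta_nk+4n$ and $\theta_n\le\min\{2,1+3/\sqrt n\}$.
\end{proposition}

\pf Let $2\le2^r\le2n$, and put $t=\lceil n/(2^r-1)\rceil$ and $\ell=\lfloor(k-1)t/n\rfloor+1$. Since $r\le n\le(2^r-1)t$, we can write $n=n_1+\dots+n_r$ with $1\le n_i\le2^{i-1}t$. Let $G=\{\pm1\}^r$, with coordinate characters $\epsilon_1,\dots,\epsilon_r$, act on $\R^n=\bigoplus\R^{n_i}$ by $\epsilon_i$ on the $i$-th summand.

Apply Lemma \ref{add} to the cross-polytope $Q$, for which $G\subseteq\Gamma$, and put $A=Gy_1\cup\dots\cup Gy_\ell$. Let $W$ be the space of functions $w:A\to\R^n$, with the action $(gw)(ga)=g(w(a))$. Define
$$L(w)=\conv\big(Q\cup\{a+w(a):a\in A\}\big).$$
Then $L(gw)=gL(w)$. For small $w$, the vertices of $L(w)$ outside $Q$ are exactly the points $a+w(a)$, and a symmetry $\gamma$ of $L(w)$ lies in $\Gamma$. Since $\gamma$ permutes these vertices and $w$ is small, $\gamma y_1\in A$. Hence $\gamma\in G$ and $\gamma w=w$. So $L(w)$ is asymmetric whenever $w$ is small and has trivial stabilizer in $G$.

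The representation $W$ contains each character of $G$ exactly $n\ell$ times. Let $W_i$ be the sum of the isotypic components of the characters $\prod_{l\in J}\epsilon_l$ with $\max J=i$. Then
$$b_i:=\dim W_i=2^{i-1}n\ell>(k-1)n_i .$$
Let $M\subset W$ be the product of small spheres about $0$ in $W_1,\dots,W_r$. If $g\neq1$ and $i$ is the least index with $\epsilon_i(g)=-1$, then $g$ acts on $W_i$ as $-I$. So $G$ acts freely on $M$.

The space $M/G$ is an iterated bundle with fibers $\R P^{b_1-1},\dots,\R P^{b_r-1}$. Let $x_i\in H^1(M/G;\mathbb F_2)$ be the class of the line bundle given by $\epsilon_i$. It restricts to the generator of the $i$-th fiber. By the Leray--Hirsch theorem, the monomials $\prod x_i^{a_i}$ with $0\le a_i<b_i$ form a basis of $H^*(M/G;\mathbb F_2)$. The equivariant map
$$w\mapsto\big(p_i(L(w))-p_1(L(w))\big)_{2\le i\le k}$$
is a section of a bundle over $M/G$ with top Stiefel--Whitney class $\prod x_i^{(k-1)n_i}\neq0$. So it has a zero $w$. The polytope $L(w)$ is asymmetric, and it has at most $2n+2^r\ell\le(2^rt/n)k+4n$ vertices.

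Finally, $r=1$ gives $\theta_n\le2$. If $\sqrt n\le2^r<2\sqrt n$, then $2^rt/n\le1+2^{1-r}+2^r/n\le1+3/\sqrt n$. $\square$

\subsection{The lower bound.}

Let $\Gr_m$ be the space of affine classes $[x]$ of tuples $x=(x_1,\dots,x_m)$ that affinely span $\R^n$. If $\bar x$ is the mean of the $x_i$, then
\begin{equation}\label{plane}
\Lambda_x=\big\{(\langle x_i-\bar x,\xi\rangle)_{1\le i\le m}:\xi\in\R^n\big\}
\end{equation}
is an $n$-dimensional subspace of $H_m=\{y\in\R^m:\sum y_i=0\}$. This identifies $\Gr_m$ with the Grassmannian of $n$-planes in $H_m$, a compact real algebraic manifold of dimension $n(m-n-1)$. The symmetric group $\Sigma_m$ acts on it by relabeling. Taking convex hulls maps $\Gr_m$ continuously onto $X_m/O(n)$.

A count of dimensions would give $v(n,k)\ge k+n$. To gain the last unit we use the following degeneration, which is of a kind going back to Benz\'ecri \cite{Be}.

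\begin{lemma}\label{path}
Let $Q\in\K$ be a polytope. There is a path $Q_t$, $0\le t<\infty$, of polytopes projectively equivalent to $Q$, such that $Q_0$ is an affine image of $Q$ and the affine class of $Q_t$ tends to that of a simplex as $t\to\infty$.
\end{lemma}

\pf Take faces $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_n=Q$ with $\dim F_i=i$. Put $f_0=1$. For $1\le i\le n$, let $f_i$ be an affine function that vanishes on $F_{i-1}$ and is positive on $Q\setminus F_{i-1}$. If $a\in F_i\setminus F_{i-1}$, then $f_l(a)>0$ for $l\le i$ and $f_l(a)=0$ for $l>i$. Hence $f_0,\dots,f_n$ are linearly independent. Let $Q_t$ be the image of $Q$ under the projective map
$$(f_1,\dots,f_n)\Big/\sum_{l=0}^nt^lf_l ,$$
whose denominator is at least $1$ on $Q$. After we apply $\operatorname{diag}(t,\dots,t^n)$, the image of a vertex in $F_i\setminus F_{i-1}$ tends to $e_i$, where $e_0=0$. Every $i$ occurs, so these polytopes tend to $\conv(0,e_1,\dots,e_n)$. $\square$

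\begin{proposition}\label{lower}
We have $v(n,k)\ge k+n+1$.
\end{proposition}

\pf For $k=1$ this holds because simplices are not asymmetric. Let $k\ge2$, $m=k+n$ and $N=n(k-1)=\dim\Gr_m$.

The space $Z=X_m/O(n)$ is the quotient of $\Gr_m$ by the relation of having affinely equivalent convex hulls. This relation is closed, and it is semialgebraic by the Tarski--Seidenberg theorem. The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is a compact semialgebraic set, with a semialgebraic quotient map (\cite{Bru}; see also \cite[Chapter 10]{Dr}). So $Z$ is semialgebraic and $\dim Z\le N$.

Let $Z^s\subset Z$ consist of the classes with a nontrivial symmetry, and $Z'\subset Z$ of the classes with fewer than $m$ vertices. Both sets are closed and semialgebraic, and $\dim Z'\le\dim\Gr_{m-1}<N$. The open set $M=Z\setminus(Z^s\cup Z')$ is the quotient of an open subset of $\Gr_m$ by a free action of $\Sigma_m$. Hence it is an $N$-manifold without boundary. The closure of each component of $M$ meets $Z^s$. Indeed, start the path of Lemma \ref{path} in that component. It avoids $Z'$ for finite $t$ and ends in $Z^s$, so it stays in the component until it first meets $Z^s$.

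Triangulate $Z$ so that $Z'$ is a subcomplex and $Z^s$ is a full subcomplex. Then $F=Z\setminus Z^s$ deformation retracts onto the subcomplex $F_0$ of the simplices disjoint from $Z^s$. We claim that $F_0$ collapses to a complex of dimension less than $N$.

Let $F_1$ be a subcomplex of $F_0$ that contains an $N$-simplex $\sigma$. The interior of $\sigma$ lies in a component of $M$. Each $(N-1)$-simplex with interior in $M$ is a face of exactly two $N$-simplices, and removing the $(N-2)$-skeleton does not disconnect a component of $M$. So a chain of $N$-simplices leads from $\sigma$ to an $N$-simplex that meets $Z^s$, in such a way that consecutive simplices share an $(N-1)$-face with interior in $M$. At some step the chain leaves $F_1$. The face crossed at that step belongs to exactly one $N$-simplex of $F_1$, so we can collapse that simplex. Repeating this proves the claim.

Consequently, every vector bundle of rank $N$ over $F$ has a nowhere vanishing section. Apply this to the bundle with fiber $(\R^n)^{k-1}$ associated with the principal $O(n)$-bundle $X_m\cap X^*\to F$. We obtain equivariant maps $f_2,\dots,f_k:X_m\cap X^*\to\R^n$ with no common zero. Let $p_2,\dots,p_k$ be given by Lemma \ref{extend}, and let $p_1=j$. These $k$ points coincide on no asymmetric polytope with at most $m$ vertices. $\square$

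\subsection{Proof of Theorem \ref{vertices}: even dimensions.}

Propositions \ref{upper} and \ref{lower} prove part (i). In part (ii), Bertrand's postulate gives a prime in $[n+2,2n+1]$, so the hypothesis holds for $k\ge n$. It remains to show that $v(n,k)\le m$, where $n=2r$ and $m=k+n+1$.

Let $q$ be the largest prime not exceeding $m$. The hypothesis and Bertrand's postulate give
\begin{equation}\label{prime}
n+2\le q\le m\le2q-2 .
\end{equation}
Let $\omega=e^{2\pi i/q}$, let $\rho=\operatorname{diag}(\omega,\dots,\omega^r)$ act on $\mathbb C^r=\R^n$, and put
$$v_l=\rho^l(1,\dots,1)\quad(l\in\mathbb Z_q),\qquad Q=\conv\{v_l:l\in\mathbb Z_q\}.$$

\begin{lemma}\label{cyclic}
$Q$ is a convex body with vertices $v_l$, and $G(Q)$ is the dihedral group of the maps $v_l\mapsto v_{b\pm l}$, $b\in\mathbb Z_q$. Every convex body that is the convex hull of one orbit of $\rho$ is a linear image of $Q$.
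\end{lemma}

\pf The $v_l$ lie on a sphere. The residues $\pm1,\dots,\pm r$ are distinct and nonzero, so $\sum v_l=0$ and $\sum\langle v_l,u\rangle^2=\frac q2\|u\|^2$. Hence $Q$ is a body and its symmetries are orthogonal. We have
$$2\langle v_l,v_{l+a}\rangle=\sum_{0<|c|\le r}\omega^{ac}.$$
Suppose that some $a\ne0$ gives the same value as $a=1$. Since $\omega,\dots,\omega^{q-1}$ are linearly independent over $\mathbb Q$, multiplication by $a$ permutes the residues $\pm1,\dots,\pm r$. Summing their squares, we find that $q$ divides $(a^2-1)r(r+1)(2r+1)$. As $2r+1<q$, this forces $a=\pm1$. So every symmetry preserves adjacency in the cycle $\mathbb Z_q$. Conversely, $\rho$ and complex conjugation generate the dihedral group. Finally, the orbit of $z\in\mathbb C^r$ is the image of $\{v_l\}$ under $\operatorname{diag}(z_1,\dots,z_r)$. $\square$

\vskip 2mm
Apply a linear map so that $Q\in X$, and keep the notation. Then $\Gamma=G(Q)\subset O(n)$. Let $\sigma_l\in\Gamma$ be the involution that fixes $v_l$. Let $U\cong O(n)\times_\Gamma S$ be a neighborhood of $Q$ in $X$ as in the slice theorem. Removing the closed invariant set $X_{q-1}$, we may assume that every polytope in $U$ has at least $q$ vertices.

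No nontrivial power of $\rho$ fixes a nonzero vector. Since $m<2q$, the vertices of a $\rho$-invariant $L\in S\cap X_m$ form a single orbit. By Lemma \ref{cyclic}, $L\in O(n)Q$, and hence $L=\pi(L)=Q$. Therefore
\begin{equation}\label{stab}
\text{if $L\in S\cap X_m$ and $L\ne Q$, then $G(L)=\{I\}$ or $G(L)=\{I,\sigma_l\}$ for some $l$.}
\end{equation}
For $L\in S$ define
$$
\mu_l(L)=\max\Big\{0,\ \min_{i\ne l}d_H(L,\sigma_iL)-d_H(L,\sigma_lL)\Big\},\qquad u(L)=\sum_{l}\mu_l(L)v_l .
$$
The map $u$ is $\Gamma$-equivariant. At most one $\mu_l(L)$ is positive, so $u$ takes its values in a union of $q$ rays. Moreover, $u(L)\ne0$ if $G(L)=\{I,\sigma_l\}$.

Suppose now that $p_1,\dots,p_k$ coincide on no asymmetric polytope with at most $m$ vertices. By (\ref{stab}), the only zero in $S\cap X_m$ of the $\Gamma$-equivariant map
$$f=(p_2-p_1,\dots,p_k-p_1,u):S\to(\R^n)^k$$
is $Q$. We attach an index to this zero and compute it in two ways.

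\vskip 2mm
\noindent{\it The index.} Let $\widehat\Omega=\{x\in(\R^n)^m:\conv x\in S\}$. The group $\Gamma$ acts freely on $\widehat\Omega$. By the slice theorem, $\Omega=\widehat\Omega/\Gamma$ is the open subset of $\Gr_m$ of those $[x]$ for which $\conv x$ has an affine image in $U$. Let $E=\widehat\Omega\times_\Gamma\R^n$, a vector bundle over $\Omega$. Relabeling gives an action of $\Sigma_m$ on $E$, and $x\mapsto f(\conv x)$ defines a $\Sigma_m$-equivariant section $s$ of $E^{\oplus k}$. The zeros of $s$ are the $[x]\in\Gr_m$ with $\conv x$ affinely equivalent to $Q$. They form a compact set.

By (\ref{plane}), $E$ is the dual of the tautological bundle $\Lambda$. Hence
$$T\Omega=\operatorname{Hom}(\Lambda,\Lambda^\perp)=E\otimes\Lambda^\perp,$$
where $\Lambda^\perp\subset H_m$ has dimension $m-1-n=k$. A basis of $\Lambda_z^\perp$ identifies $T_z\Omega$ with $E_z^{\oplus k}$. A change of basis with matrix $C$ alters this identification by a map of determinant $(\det C)^{n}$, which is positive because $n$ is even. So the orientations of $T_z\Omega$ and $E_z^{\oplus k}$ correspond canonically, and $\Sigma_m$ preserves this correspondence. The section $s$ therefore has an integer index $\ind(s)$, the signed number of zeros of a transversal section that agrees with $s$ outside a compact set. (We may first smooth $s$, which does not change it in any essential way where it is nonzero.)

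\vskip 2mm
\noindent{\it The index is zero.} Pull $s$ back to the $2q$-fold covering $\widehat\Omega$, over which $E$ is trivial. We see that $2q\cdot\ind(s)$ is the Brouwer degree at $0$ of the map $x\mapsto f(\conv x)$. The last component of this map lies in a union of rays, and $n\ge2$. So the map omits points arbitrarily close to $0$, and $\ind(s)=0$.

\vskip 2mm
\noindent{\it The index is not divisible by $q$.} Identify the first $q$ labels with $\mathbb Z_q$. Let $\tau\in\Sigma_m$ be the shift $i\mapsto i+1$ on these labels, fixing the others. Suppose that $x\in\widehat\Omega$ and that $\tau$ fixes $[x]$. Then there is $\gamma\in\Gamma$ with $x_{\tau(i)}=\gamma x_i$ for all $i$, and $\gamma^q=I$. If $\gamma=I$, then $\conv x$ has at most $m-q+1<q$ vertices by (\ref{prime}), which is impossible in $U$. So $\gamma=\rho^a$ with $a\ne0$, and $\conv x=Q$ by (\ref{stab}). It follows that $x_i=0$ for $i>q$, and that $x_i=v_{ai+b}$ for $i\le q$ and some $b$. Thus the fixed points of $\tau$ in $\Omega$ are
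$$z_a=[(v_a,v_{2a},\dots,v_{qa},0,\dots,0)],\qquad a\in\mathbb Z_q\setminus\{0\}.$$
By Lemma \ref{cyclic}, $z_a=z_{a'}$ if and only if $a'=\pm a$. So there are $(q-1)/2$ fixed points. They are permuted transitively by the relabelings $i\mapsto ci$ of $\mathbb Z_q$, $c\neq0$, which normalize $\langle\tau\rangle$.

The map $\tau$ fixes no nonzero vector of $T_{z_1}\Omega$, because $z_1$ is an isolated fixed point. It fixes no nonzero vector of $E_{z_1}$, on which it acts as $\rho^{\pm1}$. So in an equivariant chart and trivialization at $z_1$, both $T_{z_1}\Omega$ and $E_{z_1}^{\oplus k}$ become $\mathbb C^{rk}$, with $\tau$ acting by $\operatorname{diag}(\omega^{\alpha_l})$ and $\operatorname{diag}(\omega^{\beta_l})$ respectively, where no $\alpha_l$ or $\beta_l$ is divisible by $q$. Choose $1\le c_l<q$ with $\alpha_lc_l\equiv\beta_l \pmod q$. Then $\zeta\mapsto(\zeta_l^{c_l})_l$ is a $\tau$-equivariant local section. It has an isolated zero at $z_1$, of index $e=\pm\prod c_l$. Transport it to each of the other fixed points by one of the relabelings above. The resulting local sections are again $\tau$-equivariant and have the same index $e$.

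Using invariant cutoff functions, change $s$ on a compact set so that it agrees with these local sections near the fixed points. Elsewhere $\langle\tau\rangle$ acts freely. So, working on the quotient manifold, we can make the section transversal there by an equivariant perturbation with compact support. The remaining zeros then fall into orbits of $q$ points of equal sign. Hence
$$\ind(s)\equiv\frac{q-1}{2}\,e\not\equiv0\pmod q .$$
This contradicts $\ind(s)=0$ and proves Theorem \ref{vertices}. $\square$

\section{Finite families near a given body.}

\subsection{Proof of Theorem \ref{local} (i).}

We use the following theorem of Jackowski \cite{Ja}, which is the fixed point free case of Sullivan's conjecture.

\begin{theorem}\label{jack}\cite{Ja}
Let $P$ be a finite group of prime power order and let $EP$ be a contractible free $P$-CW complex. If $P$ acts on a compact space $Y$ without fixed points, there is no equivariant map $EP\to Y$.
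\end{theorem}

Take the origin in $\Fix(P)$. The convex hull of the $P$-orbits of a sufficiently dense finite subset of $K$ is a $P$-invariant polytope $Q$ with $d_H(Q,K)<\eps/2$. Apply Lemma \ref{add} to $Q$ and $\eps/2$, and note that $P\subseteq\Gamma$.

Let $J=\Gamma*\Gamma*\cdots$ be the infinite join, with its CW topology. Its points are the formal convex combinations $\xi=\sum t_i\gamma_i$ with finitely many $t_i>0$. It is a contractible free $P$-CW complex. Put $s_i=t_i/\max_lt_l$ and
$$L(\xi)=\conv\Big(Q\cup\big\{\gamma_i\big((1-s_i)x+s_iy_i\big):t_i>0\big\}\Big).$$
Since $\Gamma x\subset Q$, the map $L$ is continuous on every finite join, and hence on $J$. It is $\Gamma$-equivariant, and $d_H(L(\xi),K)<\eps$.

Each $L(\xi)$ is asymmetric. Indeed, $L(\xi)\subseteq R$, so an extreme point of $R$ outside $Q$ belongs to $L(\xi)$ only if it is one of the added points. Thus
$$L(\xi)\cap\bigcup_i\Gamma y_i=\{\gamma_iy_i:s_i=1\}.$$
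This set is nonempty and meets each of the free orbits $\Gamma y_i$ at most once. A symmetry of $L(\xi)$ lies in $\Gamma$ and preserves this set, so it is the identity.

The representation $V=(\R^n/\Fix(P))^k$ of $P$ has no nonzero fixed vector. The points $p_1(L(\xi)),\dots,p_k(L(\xi))$ define an equivariant map $J\to V$. If it had no zero, we would get an equivariant map from $J$ to the unit sphere of $V$ for an invariant norm, contrary to Theorem \ref{jack}. A zero $\xi$ gives the required polytope. $\square$

\subsection{Proof of Theorem \ref{local} (ii).}

A compact Lie group $G$ is \emph{$q$-toral}, for a prime $q$, if its identity component $G_0$ is a torus and $|G/G_0|$ is a power of $q$. Trivial tori and trivial quotients are allowed. It is known that Borsuk--Ulam theorems fail for all other groups; see Marzantowicz \cite{Ma} and Bartsch \cite{Ba}. We include a proof of the form that we need. The use of a mapping telescope goes back to Conner and Floyd \cite{CF}.

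\begin{lemma}\label{toral}
Let $G$ be a compact Lie group that is not $q$-toral for any prime $q$. Then $G$ has an orthogonal representation without nonzero fixed vectors whose unit sphere receives an equivariant map from every metrizable free $G$-space.
\end{lemma}

\pf {\it Step 1. There is a closed smooth $G$-manifold $M$ without fixed points such that $\chi(M)=1$.}

If $G_0$ is not a torus, let $T$ be a maximal torus and $M=G/N_G(T)=G_0/N_{G_0}(T)$. Then $\chi(M)=1$, because $\chi(G_0/T)$ is the order of the Weyl group. Otherwise $|G/G_0|$ is not a prime power. For each prime $q$ dividing it, let $H_q\ne G$ be the preimage of a Sylow $q$-subgroup. There are integers $a_q$ with $\sum a_q[G:H_q]=1$. Choose closed surfaces $C_q$, not necessarily connected or orientable, with $\chi(C_q)=a_q$. Let $M$ be the disjoint union of the manifolds $G/H_q\times C_q$.

\vskip 1mm
{\it Step 2. There is an orthogonal representation $V$ without nonzero fixed vectors whose unit sphere $S(V)$ has an equivariant self-map $\psi$ of degree $0$.}

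By the Mostow--Palais embedding theorem \cite[Chapter VI]{Br}, there is a smooth equivariant embedding $(a,b):M\to V_0\oplus\R^l$, where $V_0$ has no nonzero fixed vector and $G$ acts trivially on $\R^l$. The map $a$ has no zero, since $M$ has no fixed point. Then
$$\frac a{\|a\|}\otimes\frac{(1,\|a\|,b)}{\|(1,\|a\|,b)\|}$$
embeds $M$ equivariantly in $S(V)$, where $V=V_0\otimes\R^{l+2}$. Write an invariant closed tubular neighborhood of $M$ as $D=\{h\le0\}$, where $h$ is a smooth invariant function on $S(V)$ and $0$ is a regular value. Put
$$\psi(x)=\frac{h(x)x+\nabla h(x)}{\|h(x)x+\nabla h(x)\|}.$$

To compute the degree we may replace $h$ by a nearby Morse function. The fixed points of $-\psi$ are the critical points of $h$ in $D$. At such a point the derivative of $-\psi$ is $I-\operatorname{Hess}h/|h|$, so the fixed point index is the sign of $\det\operatorname{Hess}h$. By Morse theory these signs add up to $\chi(D)=\chi(M)=1$. The Lefschetz number of $-\psi$ is $1-\deg\psi$. Hence $\deg\psi=0$.

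\vskip 1mm
{\it Step 3.} The map $\psi$ is null-homotopic, so the mapping telescope $\mathcal T$ of
$$S(V)\xrightarrow{\ \psi\ }S(V)\xrightarrow{\ \psi\ }\cdots$$
is a contractible $G$-space. Let $Y$ be a metrizable free $G$-space. The bundle $Y\times_G\mathcal T\to Y/G$ is locally trivial, with paracompact base and contractible fiber, so it has a section \cite{Do}. This gives an equivariant map $Y\to\mathcal T$. Finally, $\mathcal T$ maps equivariantly to $S(V\oplus V)$. On the first, third, \dots\ cylinders send $(x,t)$ to $(\sqrt{1-t}\,x,\sqrt t\,\psi(x))$, and on the others send it to $(\sqrt t\,\psi(x),\sqrt{1-t}\,x)$. $\square$

\vskip 2mm
For a closed subgroup $G\subseteq O(n)$, let $d(G)$ be the least dimension of $\Fix(P)$ over the subgroups $P\subseteq G$ of prime power order. Note that $d(H)\ge d(G)$ if $H\subseteq G$.

\begin{proposition}\label{rank}
Let $G\subseteq O(n)$ be a closed subgroup and let $Y$ be a metrizable free $G$-space. There are finitely many equivariant maps $Y\to\R^n$ whose values at each point of $Y$ span a linear subspace of dimension at least $d(G)$.
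\end{proposition}

\pf We use induction on $(\dim G,|G/G_0|)$, ordered lexicographically. So we may assume the assertion for all proper closed subgroups of $G$.

Suppose first that $G$ is $q$-toral, with $T=G_0$ and $|G/T|=q^a$. Let $T[q^b]=\{t\in T:t^{q^b}=1\}$. The class in $H^2(G/T;T)$ of the extension $G$ is annihilated by $q^a$, so it comes from $H^2(G/T;T[q^a])$. Hence $G=TP_0$ for a finite $q$-group $P_0$. The finite $q$-groups $T[q^b]P_0$ increase with $b$, and their union is dense in $G$. So one of them has the same fixed space as $G$, and $\dim\Fix(G)\ge d(G)$. The constant maps given by a basis of $\Fix(G)$ have the required property.

Otherwise, Lemma \ref{toral} gives an equivariant map $\phi$ from $Y$ to a sphere on which $G$ has no fixed point. Cover the sphere by finitely many invariant open sets $U_i$ with equivariant maps $\pi_i:U_i\to G/H_i$, where $H_i\ne G$. Let $(\lambda_i)$ be an invariant partition of unity with $\operatorname{supp}\lambda_i\subset U_i$. The set $Y_i=(\pi_i\circ\phi)^{-1}(eH_i)$ is a free $H_i$-space, and $\phi^{-1}(U_i)\cong G\times_{H_i}Y_i$. By induction, finitely many $H_i$-equivariant maps on $Y_i$ span a subspace of dimension at least $d(H_i)\ge d(G)$ at each point. Extend them equivariantly to $\phi^{-1}(U_i)$, multiply them by $\lambda_i\circ\phi$, and extend them by zero to $Y$. The union of these families over $i$ has the required property. $\square$

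\vskip 2mm
\noindent{\bf Proof of Theorem \ref{local} (ii).} We may assume that $K\in X$. Let $G=G(K)$, and let $U\cong O(n)\times_GS$ be a neighborhood of $K$ in $X$ as in the slice theorem. Apply Proposition \ref{rank} to the free $G$-space $S\cap X^*$. The resulting maps extend to $O(n)$-equivariant maps on the open set $U\cap X^*$. Lemma \ref{extend}, with $Y_1=X$ and $Y_2=X\setminus(U\cap X^*)$, turns them into affine invariant points. Together with $j$, these span an affine subspace of dimension at least $d(K)$ at every body of $U\cap X^*$, and hence at every affine image of such a body. The bodies with an affine image in $U$ form a neighborhood of $K$ in $\K$. $\square$

\subsection{Two consequences.}

By (\ref{conj}), the open dense set $\{K:\Pn(K)=\R^n\}$ of \cite{MSW} is the set of asymmetric bodies. It is also exactly the set where a finite pointwise basis exists locally.

\begin{corollary}
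A body $K$ is asymmetric if and only if there are $p_1,\dots,p_k\in\Pn$ such that $p_1(L),\dots,p_k(L)$ affinely span $\Pn(L)$ for all $L$ near $K$.
\end{corollary}

\pf If $K$ is asymmetric, then so are all nearby bodies, $d(K)=n$, and Theorem \ref{local} (ii) applies. Otherwise the nontrivial compact Lie group $G(K)$ has a subgroup $P$ of prime order, and $\Fix(P)\ne\R^n$. Theorem \ref{local} (i) then gives bodies $L$ arbitrarily close to $K$ at which the family does not span $\Pn(L)=\R^n$. $\square$

\begin{corollary}\label{simplex}
Let $\Delta\in\K$ be a simplex, and let $s_q(n+1)$ be the sum of the digits of $n+1$ in base $q$. Then
$$d(\Delta)=\min_{q\ \mathrm{prime}}s_q(n+1)-1 .$$
In particular, every finite family of affine invariant points coincides on asymmetric bodies arbitrarily close to $\Delta$ if and only if $n+1$ is a prime power.
\end{corollary}

\pf We have $G(\Delta)=\Sigma_{n+1}$, and $\dim\Fix(P)+1$ is the number of orbits of $P$ on the vertices. Every $q$-subgroup lies in a Sylow $q$-subgroup, which has $s_q(n+1)$ orbits. The last statement follows from Theorem \ref{local}. $\square$

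\end{document}
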